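\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A multiplier proof of an $L_p$-theory]
{A Fourier multiplier proof of the $L_p$-theory for non-local elliptic equations with nonsymmetric measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an integro-differential operator with kernel $a(y)J(y)$, where $J$ is a radial L\'evy density with weak scaling properties and $a$ is a measurable function lying between two positive constants. We give a short proof of the theorem of I.~Kim and K.-H.~Kim on the continuity of $L$ and the unique solvability of $Lu-\lambda u=f$ in $L_p$-spaces. The symbol of $L$ is rough, but at every scale it has more than $d/2$ derivatives in $L_2$. Consequently H\"ormander's multiplier theorem applies directly.
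\end{abstract}

\maketitle

\section{Introduction}

Generators of pure jump L\'evy processes are the non-local counterparts of elliptic operators with constant coefficients, and their $L_p$-estimates are the starting point for the study of variable coefficients. This article concerns the operators
\begin{align*}
Lu(x)&:=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\chi(y)\big)\,a(y)J(y)\,dy,\\
\tilde Lu(x)&:=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)I_{B_1}(y)\big)\,a(y)J(y)\,dy.
\end{align*}
Here $J$ is radial, the cut-off $\chi$ is determined by the order of $J$, and $a$ is neither continuous nor symmetric in general. I.~Kim and K.-H.~Kim \cite{KK} proved that the equations
\[
Lu-\lambda u=f\qquad\text{and}\qquad \tilde Lu-\lambda u=f,\qquad\lambda>0,
\]
are uniquely solvable for $f\in L_p$, $1<p<\infty$, with maximal regularity. Our purpose is to obtain their two $L_p$-theorems, with unchanged hypotheses, by a much shorter argument.

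Let us recall the known approaches. For symmetric kernels, $L_p$-estimates follow from the martingale inequalities of Ba\~nuelos and Bogdan \cite{BB}. Dong and Kim \cite{DK} treated nonsymmetric measurable $a$ with $J(y)=|y|^{-d-\sigma}$. They prove a H\"older estimate, convert it into mean oscillation estimates, and conclude by the Fefferman--Stein theorem and duality. The proof in \cite{KK} carries out this scheme without exact scaling. Mikulevi\v{c}ius and Phonsom \cite{MP} handle scalable L\'evy measures by estimating transition densities and checking the kernel condition of the Calder\'on--Zygmund theorem. Singular L\'evy measures and parabolic equations are studied in \cite{Z,DR}. Weights and $x$-dependent kernels are studied in \cite{CKP,DJK,R}; in particular, \cite{DJK} gives a Littlewood--Paley proof of the continuity of the operator when $J(y)=|y|^{-d-\sigma}$. These extensions are not considered here.

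In both \cite{DK} and \cite{MP}, the standard multiplier theorems are set aside because the symbol lacks smoothness. Our observation is that the fractional form of H\"ormander's theorem does apply. After rescaling, the symbol equals $S-T$, where $S$ is smooth and $T$ is the Fourier transform of the part of the kernel in $\{|y|\geq1\}$. That part is bounded by $N|y|^{-d-\alpha_0}$ with $\alpha_0>0$. Thus $T\in H^s$ for every $s<d/2+\alpha_0$, however rough $a$ is, and H\"ormander's theorem asks only for some $s>d/2$. The reciprocal of the symbol is controlled by a geometric series in $T/S$. This gives the continuity of $L$, the a priori estimate and the solvability together, for all $p$ at once. No H\"older estimates, maximal functions or transition densities are needed.

We have not seen this observation elsewhere, but the tools have a history. Separating small and large jumps is classical in probability (see Meyer \cite{Me}), and it is combined with rescaling in \cite{MP}. Inverting a smooth function plus a small remainder by a geometric series is Newman's proof of Wiener's $1/f$ theorem \cite{N}. Grzywny and Kwa\'snicki \cite{GK} use such a series in their work on Liouville theorems for L\'evy operators. The passage from $L$ to $\tilde L$ under {\bf H3}(i) below is the perturbation argument of \cite{KK}.

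Section \ref{s:main} contains the hypotheses and the statements. The multiplier estimate is established in Section \ref{s:symbol}, and the theorems are deduced from it in Section \ref{s:proof}.

Our notation is as follows. $B_r$ is the open ball of radius $r$ centered at the origin, $I_A$ is the indicator of $A$, and $a\wedge b:=\min\{a,b\}$. Function spaces are taken over $\bR^d$, and $W^2_p$ is the usual Sobolev space. Solutions and data are real-valued, while symbols are complex-valued. We put $\cF f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$. The letter $N$ stands for a constant whose value can vary between occurrences.

\section{Setting and main results}\label{s:main}

Let $J(y)=j(|y|)\geq0$ be measurable, not zero almost everywhere, and such that $\int(1\wedge|y|^2)J(y)\,dy<\infty$. Let $a$ be measurable with
\begin{equation}\label{ell}
0<\nu\leq a(y)\leq\Lambda .
\end{equation}
Without loss of generality $\nu\leq1\leq\Lambda$. Set
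\[
\sigma:=\inf\Big\{\delta>0:\int_{B_1}|y|^\delta J(y)\,dy<\infty\Big\},
\qquad
\chi:=\begin{cases}0&\text{if }\sigma<1,\\ I_{B_1}&\text{if }\sigma=1,\\ 1&\text{if }\sigma>1.\end{cases}
\]
We write $\cA$ for the operator $L$ with $a\equiv1$. The next assumption is in force in the rest of the article.

\begin{assumption}\label{as:main}
({\bf H1}) There are $\kappa_1,\alpha_0>0$, with $\alpha_0\leq1$ if $\sigma\leq1$ and $1<\alpha_0<2$ if $\sigma>1$, such that
\[
j(t)\leq\kappa_1(r/t)^{d+\alpha_0}j(r),\qquad 0<r\leq t.
\]

({\bf H2}) Put $\theta:=1$ if $\sigma<1$ and $\theta:=2$ if $\sigma\geq1$. There is $\kappa_2>0$ such that
\[
\int_{B_1}|y|^\theta j(t|y|)\,dy\leq\kappa_2j(t),\qquad t>0.
\]

({\bf C}) If $\sigma=1$, then $\int_{\partial B_r}y\,a(y)J(y)\,dS_r(y)=0$ for every $r>0$, where $dS_r$ is the surface measure.
\end{assumption}

Note that $j>0$ everywhere. Indeed, if $j(t)=0$, then $J$ vanishes almost everywhere in $B_t$ by {\bf H2} and outside $B_t$ by {\bf H1}.

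\begin{definition}\label{def}
The Banach space $\cH_p^\cA$ is the domain of the closure in $L_p$ of the symmetric operator $\cA|_{C_0^\infty}$, with the norm $\|u\|_{L_p}+\|\cA u\|_{L_p}$. A function $u\in\cH_p^\cA$ \emph{solves} $Lu-\lambda u=f$ if there are $u_n\in C_0^\infty$ with $u_n\to u$ in $\cH^\cA_p$ and $Lu_n-\lambda u_n\to f$ in $L_p$. The same definition is used for $\tilde L$.
\end{definition}

The main theorem is the following; it is Theorem 2.16 in the arXiv version of \cite{KK}.

\begin{theorem}\label{main}
Let $1<p<\infty$. Then $L$ extends to a continuous operator from $\cH_p^\cA$ to $L_p$, and for all $u\in\cH_p^\cA$ and $\lambda\geq0$,
\begin{gather}
\|Lu\|_{L_p}\leq N\|\cA u\|_{L_p},\label{cont}\\
\|\cA u\|_{L_p}+\lambda\|u\|_{L_p}\leq N\|Lu-\lambda u\|_{L_p},\label{apriori}
\end{gather}
where $N=N(d,p,\nu,\Lambda,\kappa_1,\kappa_2,\alpha_0)$. If $\lambda>0$ and $f\in L_p$, the equation $Lu-\lambda u=f$ has exactly one solution in $\cH_p^\cA$.
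\end{theorem}

For the operator $\tilde L$, one more hypothesis is made in \cite{KK}. Put $a_*(y):=a(y)-[a(y)\wedge a(-y)]$.

\begin{assumption}[{\bf H3}]
At least one of the following is true.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is $N(\varepsilon)$ such that, for $u\in C_0^\infty$,
\[
I_{\sigma\neq1}\|\nabla u\|_{L_p}\leq\varepsilon\|\cA u\|_{L_p}+N(\varepsilon)\|u\|_{L_p}.
\]
\item[(ii)] $\sigma<1$ and $\int_{r\leq|y|\leq1}y\,a_*(y)J(y)\,dy=0$ for all $r\in(0,1)$.
\item[(iii)] $\sigma<1$ and, for some $\kappa_3>0$, $\int_{|z|\geq1}|z|j(t|z|)\,dz\leq\kappa_3j(t)$ for all $t\in(0,1)$.
\item[(iv)] $\sigma>1$ and $\int_{1\leq|y|\leq r}y\,a_*(y)J(y)\,dy=0$ for all $r>1$.
\end{itemize}
\end{assumption}

The corresponding result is Theorem 2.21 in the same version of \cite{KK}.

\begin{theorem}\label{main2}
Let $1<p<\infty$ and $\lambda>0$, and assume {\bf H3} as well. For every $f\in L_p$, the equation $\tilde Lu-\lambda u=f$ has exactly one solution $u\in\cH_p^\cA$, and
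\[
\|\cA u\|_{L_p}+\lambda\|u\|_{L_p}\leq N(d,p,\nu,\Lambda,\lambda,J)\|f\|_{L_p}.
\]
The constant is independent of $\lambda$ if $\sigma=1$ or if one of {\bf H3}(ii)--(iv) holds.
\end{theorem}

Both theorems are proved in Section \ref{s:proof}.

\section{Some estimates of the symbols}\label{s:symbol}

In this section $N$ depends only on $d,\nu,\Lambda,\kappa_1,\kappa_2,\alpha_0$, and also on $p$ when $L_p$-norms appear. We fix
\[
s:=\frac{d+\alpha_0}{2}\in\Big(\frac d2,\,d+1\Big),\qquad
\|v\|_{H^s}:=\big\|(1+|y|)^s\cF^{-1}v(y)\big\|_{L_2}.
\]
We also fix a real radial function $\zeta\in C_0^\infty$, supported in $U:=\{1/2\leq|\xi|\leq2\}$, such that $\sum_{k\in\mathbb Z}\zeta^2(2^k\xi)=1$ for $\xi\neq0$.

The only result from harmonic analysis that we use is H\"ormander's multiplier theorem \cite{H}, in its usual form with real $s>d/2$ (see \cite[Theorem 8.10]{D} or \cite{CT}).

\begin{theorem}[H\"ormander]\label{hor}
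Let $1<p<\infty$, and let $M$ be a measurable function with $B:=\sup_{r>0}\|\zeta M(\cdot/r)\|_{H^s}<\infty$. Then $M$ is essentially bounded and
\[
\|\cF^{-1}(M\cF f)\|_{L_p}\leq N(d,p,s)\,B\,\|f\|_{L_p},\qquad f\in L_2\cap L_p.
\]
\end{theorem}

We need three elementary facts about $H^s$. First,
\begin{equation}\label{prod}
\|v_1\cdots v_n\|_{H^s}\leq n^s\sum_{i=1}^n\|v_i\|_{H^s}\prod_{l\neq i}\|\cF^{-1}v_l\|_{L_1}.
\end{equation}
To see this, write $\cF^{-1}(v_1\cdots v_n)$ as an $n$-fold convolution, use
$(1+|y_1+\dots+y_n|)^s\leq n^s\sum_i(1+|y_i|)^s$, and apply Young's inequality to each term. Second, since $2s>d$, the Cauchy--Schwarz inequality gives $\sup|v|\leq\|\cF^{-1}v\|_{L_1}\leq N\|v\|_{H^s}$. Hence, by \eqref{prod},
\begin{equation}\label{alg}
\|v_1v_2\|_{H^s}\leq N\|v_1\|_{H^s}\|v_2\|_{H^s}.
\end{equation}
Third, since $s<d+1$, Plancherel's theorem gives
\begin{equation}\label{smooth}
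\|v\|_{H^s}\leq N\max_{|\gamma|\leq d+1}\sup|D^\gamma v|,\qquad v\in C_0^\infty(B_3).
\end{equation}

Next we rescale the kernel. For $r>0$ put
\[
K_r(y):=\frac{a(ry)j(r|y|)}{j(r)},\qquad
\omega(y):=\begin{cases}|y|^\theta&\text{if }|y|<1,\\ 1+|y|\chi(y)&\text{if }|y|\geq1.\end{cases}
\]
By \eqref{ell} and {\bf H1},
\begin{equation}\label{K}
K_r(y)\geq\nu/\kappa_1\quad(0<|y|<1),\qquad
K_r(y)\leq\Lambda\kappa_1|y|^{-d-\alpha_0}\quad(|y|\geq1).
\end{equation}
We use {\bf H2} in $B_1$ and \eqref{K} outside $B_1$, recalling that $\alpha_0>1$ if $\sigma>1$, to get
\begin{equation}\label{mom}
\int_{\bR^d}\omega(y)K_r(y)\,dy\leq N.
\end{equation}

By Taylor's formula, the $L_p$-norm of $u(\cdot+y)-u-y\cdot\nabla u\,\chi(y)$ is at most $N\omega(y)\|u\|_{W_p^2}$. So \eqref{mom} with $r=1$ and Minkowski's inequality show that
\begin{equation}\label{W2}
L\text{ and }\cA\text{ are bounded from }W_p^2\text{ to }L_p,\qquad 1<p<\infty.
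\end{equation}
For $u\in W_2^2$ we have $\cF(Lu)=-m\,\cF u$, where the \emph{symbol} $m$ is
\[
m(\xi):=\int_{\bR^d}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,\chi(y)\big)\,a(y)J(y)\,dy.
\]
Note that $\re m(\xi)>0$ for $\xi\neq0$, and that $m(-\xi)=\overline{m(\xi)}$.

\begin{lemma}\label{split}
There is $c=c(d,\nu,\kappa_1)>0$ with the following property. For each $r>0$,
\[
\frac{m(\xi/r)}{r^dj(r)}=S(\xi)-T(\xi),
\]
where $S$ is smooth and, with $\beta:=\|\cF^{-1}T\|_{L_1}$,
\begin{gather}
\beta+\|T\|_{H^s}+\max_{|\gamma|\leq d+1}\sup_{B_3}|D^\gamma S|\leq N,\label{upper}\\
\re S\geq\beta+c\quad\text{on }U.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
The substitution $y\to ry$ gives
\[
\frac{m(\xi/r)}{r^dj(r)}=\int_{\bR^d}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,\chi(ry)\big)K_r(y)\,dy.
\]
Here $\chi(ry)$ can be replaced by $\chi(y)$. This is trivial if $\sigma\neq1$. If $\sigma=1$, it holds because, by {\bf C}, the integral of $yK_r(y)$ over the shell with radii $1$ and $1/r$ is zero. Thus the decomposition holds with
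\begin{align*}
S(\xi)&:=\int_{\bR^d}\big(1-e^{i\xi\cdot y}I_{B_1}(y)+i\xi\cdot y\,\chi(y)\big)K_r(y)\,dy,\\
T(\xi)&:=\int_{|y|\geq1}e^{i\xi\cdot y}K_r(y)\,dy.
\end{align*}

We have $\cF^{-1}T(y)=K_r(-y)I_{|y|\geq1}$. Therefore $\beta=\int_{|y|\geq1}K_r\,dy\leq N$ by \eqref{K}, and
\[
\|T\|_{H^s}^2\leq N\int_{|y|\geq1}|y|^{2s-2d-2\alpha_0}\,dy=N\int_{|y|\geq1}|y|^{-d-\alpha_0}\,dy\leq N.
\]

Consider the bracket in the definition of $S$. If $|y|\geq1$, it equals $1+i\xi\cdot y\,\chi(y)$. If $|y|<1$, it equals $1-e^{i\xi\cdot y}$ for $\sigma<1$, and $1-e^{i\xi\cdot y}+i\xi\cdot y$ for $\sigma\geq1$. In each case its $\xi$-derivative of any order $|\gamma|\geq0$ is bounded by $N(\gamma,R)\,\omega(y)$ for $\xi\in B_R$. By \eqref{mom}, $S$ is smooth and \eqref{upper} holds.

Finally, by \eqref{K}, for $\xi\in U$,
\[
\re S(\xi)-\beta=\int_{B_1}(1-\cos\xi\cdot y)K_r(y)\,dy
\geq\frac{\nu}{\kappa_1}\min_{\xi'\in U}\int_{B_1}(1-\cos\xi'\cdot y)\,dy=:c>0.\qedhere
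\]
\end{proof}

\begin{theorem}\label{mult}
Let $a$ and $a'$ both satisfy \eqref{ell} and {\bf C}, and let $m$ and $m'$ be the corresponding symbols. For $\lambda\geq0$ put $M:=m'/(\lambda+m)$. Then, for $1<p<\infty$,
\[
\|\cF^{-1}(M\cF f)\|_{L_p}\leq N\|f\|_{L_p},\qquad f\in L_2\cap L_p,
\]
where $N$ does not depend on $\lambda$.
\end{theorem}

\begin{proof}
Fix $r>0$. Let $S,T,\beta$ be given by Lemma \ref{split} for $m$, and let $S',T'$ be given by it for $m'$. Put $\mu:=\lambda/(r^dj(r))\geq0$, and fix $\eta\in C_0^\infty(B_3)$ equal to $1$ on $U$. Then
\[
\zeta M(\cdot/r)=(\eta S'-T')\,V,\qquad V:=\frac{\zeta}{\mu+S-T}.
\]
By \eqref{smooth} and \eqref{upper}, $\|\eta S'-T'\|_{H^s}\leq N$. In view of \eqref{alg} and Theorem \ref{hor}, it is enough to prove that $\|V\|_{H^s}\leq N$.

On $U$ we have $|T|\leq\beta$ and, by \eqref{lower}, $|\mu+S|\geq\beta+c$. Hence
\begin{equation}\label{series}
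V=\sum_{n=0}^\infty Z_nT^n,\qquad Z_n:=\frac{\zeta}{(\mu+S)^{n+1}}\in C_0^\infty(B_3),
\end{equation}
with uniform convergence. A derivative of $(\mu+S)^{-n-1}$ of order at most $d+1$ is a sum of at most $N(d)$ terms of the form
\[
\pm(n+1)\cdots(n+l)\,(\mu+S)^{-n-1-l}\,D^{\gamma_1}S\cdots D^{\gamma_l}S,
\]
where $0\leq l\leq d+1$ and $1\leq|\gamma_i|\leq d+1$. So \eqref{smooth} and \eqref{upper} yield
\[
\|Z_n\|_{H^s}\leq N(n+1)^{d+1}(\beta+c)^{-n-1},\qquad n\geq0.
\]
On the other hand, by \eqref{prod} and \eqref{upper},
\[
\|T^n\|_{H^s}\leq Nn^{s+1}\beta^{n-1},\qquad n\geq1.
\]
Combining these two bounds with \eqref{alg}, we obtain
\[
\sum_{n=0}^\infty\|Z_nT^n\|_{H^s}\leq N+N\sum_{n=1}^\infty(n+1)^{d+s+2}\Big(\frac{\beta}{\beta+c}\Big)^{n-1}.
\]
Since $\beta\leq N$, the ratio $\beta/(\beta+c)$ is bounded by a constant less than $1$ that is independent of $r$ and $\lambda$. Thus \eqref{series} converges in $H^s$ as well, and $\|V\|_{H^s}\leq N$.
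\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{s:proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\Psi$ be the symbol corresponding to $a\equiv1$. This coefficient satisfies \eqref{ell} and {\bf C}. By Theorem \ref{mult}, the functions
\begin{equation}\label{three}
\frac m\Psi,\qquad\frac{\Psi}{\lambda+m},\qquad\frac{\lambda}{\lambda+m}=1-\frac{m}{\lambda+m}
\end{equation}
are $L_p$-multipliers with norms bounded independently of $\lambda\geq0$. For $u\in C_0^\infty$ and $f:=Lu-\lambda u$, the functions $\cA u$ and $f$ belong to $L_2\cap L_p$ by \eqref{W2}, and
\[
\cF(Lu)=\frac m\Psi\,\cF(\cA u),\qquad
\cF(\cA u)=\frac{\Psi}{\lambda+m}\,\cF f,\qquad
\lambda\cF u=-\frac{\lambda}{\lambda+m}\,\cF f.
\]
This proves \eqref{cont} and \eqref{apriori} on $C_0^\infty$. By density, $L$ extends continuously to $\cH_p^\cA$ and both estimates hold there. In particular, $u$ is a solution in the sense of Definition \ref{def} if and only if $Lu-\lambda u=f$ for the extended operator.

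Now let $\lambda>0$. By \eqref{apriori}, $L-\lambda:\cH_p^\cA\to L_p$ is injective and has closed range. It therefore suffices to solve the equation for $f\in C_0^\infty$. Put
\[
u:=-\cF^{-1}\big((\lambda+m)^{-1}\cF f\big).
\]
Applying the last multiplier in \eqref{three} to $f$ and its derivatives, we see that $u\in W_2^2\cap W_p^2$. Taking Fourier transforms gives $Lu-\lambda u=f$. Choose $u_n\in C_0^\infty$ converging to $u$ in $W_p^2$. By \eqref{W2}, $u_n\to u$ in $\cH_p^\cA$ and $Lu_n-\lambda u_n\to f$ in $L_p$. Hence $u$ is a solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
On $C_0^\infty$ we have
\[
\tilde L=L+b\cdot\nabla,\qquad b:=\int_{\bR^d}y\,\big(\chi(y)-I_{B_1}(y)\big)\,a(y)J(y)\,dy.
\]
By \eqref{mom}, this integral converges absolutely and $|b|\leq Nj(1)$.

If $\sigma=1$, then $b=0$. The same is true under (ii) or (iv). Indeed, $a-a_*$ is even, so these conditions hold with $a$ in place of $a_*$, and we may let $r\to0$ or $r\to\infty$ respectively. In all these cases $\tilde L=L$, and Theorem \ref{main} applies.

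Case (iii) does not occur. It would give, for $0<t<1$,
\[
\kappa_3t^{d+1}j(t)\geq\int_{|y|\geq t}|y|J(y)\,dy\geq\int_{|y|\geq1}|y|J(y)\,dy>0.
\]
Then $\int_{B_1}|y|J(y)\,dy=\infty$, which contradicts {\bf H2}.

There remains case (i) with $\sigma\neq1$. By (i) and \eqref{cont}, the operators $L_t:=L+t\,b\cdot\nabla$, $0\leq t\leq1$, extend continuously from $\cH_p^\cA$ to $L_p$. Let $u\in C_0^\infty$, $f:=L_tu-\lambda u$ and $v:=|u|^{p-2}u$. Then
\[
\int_{\bR^d}v\,\nabla u\,dx=\frac1p\int_{\bR^d}\nabla|u|^p\,dx=0,\qquad
\int_{\bR^d}v(x)\big(u(x+y)-u(x)\big)\,dx\leq0,
\]
the second relation by H\"older's inequality. By Fubini's theorem, $\int vL_tu\,dx\leq0$. Hence $\lambda\|u\|_{L_p}^p\leq-\int vf\,dx$, and so $\lambda\|u\|_{L_p}\leq\|f\|_{L_p}$. Together with \eqref{apriori} and (i), this gives
\[
\|\cA u\|_{L_p}\leq N\|f-t\,b\cdot\nabla u\|_{L_p}
\leq N\|f\|_{L_p}+N|b|\big(\varepsilon\|\cA u\|_{L_p}+N(\varepsilon)\lambda^{-1}\|f\|_{L_p}\big).
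\]
Choose $\varepsilon$ with $N|b|\varepsilon\leq1/2$. By density, we obtain
\[
\|\cA u\|_{L_p}+\lambda\|u\|_{L_p}\leq N(d,p,\nu,\Lambda,\lambda,J)\,\|L_tu-\lambda u\|_{L_p}
\]
for all $u\in\cH_p^\cA$ and $t\in[0,1]$. The operator $L_0-\lambda$ is onto by Theorem \ref{main}. By the method of continuity \cite[Theorem 5.2]{GT}, $L_1-\lambda=\tilde L-\lambda$ is onto as well. The last estimate gives uniqueness and the asserted bound.
\end{proof}

\end{document}
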